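# Degenerating families of stable bundles over compact Kähler manifolds.

Claude

*Autonomous unpublished manuscript*

## 0. Introduction.

By the theorem of Donaldson [D] and Uhlenbeck–Yau [UY], a holomorphic bundle on a compact Kähler manifold carries a Hermitian-Einstein connection exactly when it is polystable. These connections can degenerate. On a surface their curvature concentrates at points. In higher dimensions it concentrates along subvarieties of codimension two, and the limit can have non-removable singularities in codimension three ([BS], [Tia]; see [C] for examples on threefolds). Compactifications of the moduli spaces therefore either admit singular objects [GSTW], or retain vector bundles and replace the manifold by a reducible variety [MTT], [Tim].

For surfaces, Buchdahl [B1], [B2] found a way to keep both the manifold and the bundle smooth. He showed that a sequence of stable bundles of fixed topological type and bounded degree has a subsequence which converges once it is pulled back to a suitable convergent sequence of blowups. He obtained convergence of the Hermitian-Einstein connections when the weak limit is stable, and also for bundles of rank two on Kähler surfaces. His argument depends on the monad description of instantons on $S^4$, and the centres of the blowups must be allowed to move.

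This paper determines what happens in higher dimensions. The main result (Theorem 1.2) is that *every meromorphic one-parameter degeneration of stable bundles, in any rank and any dimension, becomes non-singular on one fixed blowup*. For a suitable Kähler metric on the blowup, the Hermitian-Einstein connections converge in $C^\infty$ everywhere. Bubbling and essential singularities are removed together, and no hypothesis is placed on the weak limit. A version for arbitrary semisimple gauge groups follows, and the same method removes the bubbling of the Yang–Mills flow. The restriction to one-parameter families cannot be dropped: the analogue of Buchdahl's theorem for arbitrary sequences is false on $\mathbb P_n$ for every $n\ge3$ (Theorem 1.5).

Hermitian-Einstein connections on the pull-back of a single bundle have been studied in [B2], [DS] and [CT], and the behaviour of slopes under blowing up in [B2] and [Sib]. For a family the difficulty is that a blowup changes the Kähler class, hence the semistable limit, and the new limit can be singular again. Most of the work below goes into showing that this process stops.

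The starting point is Langton's theorem [L], in the analytic form due to Toma [To]. The existence of locally free limits was suggested by the fact that reflexive sheaves on a smooth curve over a valuation ring are locally free (see [GL]). Its proof uses a splitting of syzygies known in commutative algebra (cf. [HP]). The description of subobjects by an algebra acting on one fibre is adapted from Tannakian theory [DM, §2].

## 1. Preliminaries.

Let $(X,\omega)$ be a compact connected Kähler manifold of dimension $n\ge2$. The degree of a coherent sheaf $M$ is $c_1(M)\cdot\omega^{n-1}$, its slope is denoted by $\mu(M)$, and stability always means slope stability. The fibre of $M$ at $x$ is written $M(x)$.

A *blowup* $\pi:\tilde X\to X$ is a finite composition of blowups along smooth centres. It is *over* $Z\subset X$ if all the centres map into $Z$. In that case, for any neighbourhood $U$ of $Z$, there are Kähler forms on $\tilde X$ equal to $\pi^*\omega$ outside $\pi^{-1}(U)$.

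Let $\Delta$ be a disc about $0$ with coordinate $t$, which will be shrunk whenever necessary. The map $\pi\times1_\Delta$ is also denoted by $\pi$. A *family* is a coherent sheaf $\mathcal E$ on $X\times\Delta$ which is locally free, of rank $r$ say, where $t\ne0$. For instance, a bundle on the product of a projective manifold with a smooth algebraic curve gives a family at each end of the curve, provided that the bundle is algebraic. The family is *stable* if the restrictions $E_t$ are stable for small $t\neq0$.

A *model* of $\mathcal E$ is a reflexive coherent subsheaf $\mathcal F\subset\mathcal E[t^{-1}]$ with $\mathcal F[t^{-1}]=\mathcal E[t^{-1}]$. Any two models satisfy $t^m\mathcal F\subset\mathcal G\subset t^{-m}\mathcal F$ for some $m$, and both $\mathcal F\cap\mathcal G$ and $\mathcal F\vee\mathcal G:=(\mathcal F+\mathcal G)^{**}$ are models. If $\mathcal G\subset\mathcal F$, the quotient is a coherent $\mathcal O_X$-module. It is torsion-free, since sections of reflexive sheaves extend across codimension two. Conversely, every saturated $t$-invariant $\mathcal O_X$-submodule of $\mathcal F/t^m\mathcal F$ has the form $\mathcal G/t^m\mathcal F$ for a model $\mathcal G$.

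The first result requires neither stability nor a metric.

**Theorem 1.1.** *Let $\mathcal F$ be a model of a family on a compact connected complex manifold $X$, with singular set $Z\times\{0\}$. There is a blowup $\pi:\tilde X\to X$ over $Z$ such that $(\pi^*\mathcal F)^{**}$ is locally free on $\tilde X\times\Delta$.*

A model $\mathcal F$ is *semistable* if its central fibre $F=\mathcal F/t\mathcal F$ is semistable. By [To, Theorem 3.1], a $\Delta$-flat sheaf whose fibres are semistable for $t\ne0$ has a coherent subsheaf, equal to it for $t\ne0$, with semistable central fibre. Taking the double dual shows that every stable family has a semistable model.

Choose one, together with a Jordan–Hölder filtration of $F$ with torsion-free stable quotients. The *singular set* $S\subset X$ of the family is the set where one of these quotients is not locally free. It has codimension at least two, and it will be seen in §3 not to depend on the choices.

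**Theorem 1.2.** *Let $\mathcal E$ be a stable family on $(X,\omega)$, with $F$ and $S$ as above, and let $U$ be a neighbourhood of $S$. There are a blowup $\pi:\tilde X\to X$ over $S$ and a Kähler form $\tilde\omega$, equal to $\pi^*\omega$ outside $\pi^{-1}(U)$, such that:*

1. *$\pi^*E_t$ is $\tilde\omega$-stable for all small $t\ne0$.*
2. *After a base change $t=s^\ell$ with $\ell\le r$, the pulled-back family extends across $s=0$ to a vector bundle whose central fibre $\tilde E$ is $\tilde\omega$-polystable.*
3. *As $t\to0$, the Hermitian-Einstein connections on $\pi^*E_t$ converge in $C^\infty(\tilde X)$, after gauge transformations, to that on $\tilde E$.*
4. *$(\pi_*\tilde E)^{**}$ is semistable and has the same Jordan–Hölder factors as $F$, up to double duals. If $F$ is stable, then $\tilde E$ is stable and $(\pi_*\tilde E)^{**}\cong F^{**}$.*

*Any finite number of stable families can be treated with the same $\tilde X$ and $\tilde\omega$, taking $S$ to be the union of their singular sets.*

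**Corollary 1.3.** *Let $G$ be the complexification of a compact connected semisimple group $K\subset SU(r)$. Let $P$ be a holomorphic $G$-bundle on $X\times(\Delta\setminus0)$ whose associated rank $r$ bundle extends to a family. Suppose that each $P_t$ has a Hermitian-Einstein $K$-connection with finite stabiliser. Then for some blowup $\tilde X$ and Kähler form $\tilde\omega$, the bundles $\pi^*P_t$ have Hermitian-Einstein connections whose curvatures, with all their covariant derivatives, remain bounded as $t\to0$.*

The method also applies to a single unstable bundle. It is known that the quotients of a resolved Harder–Narasimhan–Seshadri filtration remain stable on the blowup [Sib, Remark 4.11]. Their slopes can separate, however, and the filtration belonging to the new metric can then be singular.

**Theorem 1.4.** *For any holomorphic bundle $E$ on $X$ there are a blowup $\tilde X$ and a Kähler form $\tilde\omega$ for which $\pi^*E$ has a Harder–Narasimhan–Seshadri filtration by subbundles. Consequently the Yang–Mills flow on $\pi^*E$ has empty bubbling set.*

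Finally, consider sequences. Let $\pi_i:X_i\to X$ be modifications and let $E_i$ be bundles on $X$. In the spirit of [B1], say that $(X_i,\pi_i,\pi_i^*E_i)$ *converges* to $(\tilde X,\pi,\tilde E)$ if the underlying smooth manifolds and bundles can be identified so that the complex structures, the maps and the $\bar\partial$-operators converge in $C^\infty$.

**Theorem 1.5.** *For each $n\ge3$ there is a sequence of topologically isomorphic stable bundles $E_i$ on $\mathbb P_n$ with the following property. No subsequence admits smooth projective modifications $\pi_i:X_i\to\mathbb P_n$ and $\pi:\tilde X\to\mathbb P_n$ such that $(X_i,\pi_i,\pi_i^*E_i)$ converges to $(\tilde X,\pi,\tilde E)$ with $(\pi_*\tilde E)^{**}$ semistable.*

The rest of the paper is arranged as follows. Theorem 1.1 is proved in §2. In §3 the semistable models of a stable family are identified with the lattices preserved by an order in a matrix algebra over $\mathbb C\{t\}$. In §4 it is shown that blowing up and perturbing the metric can only enlarge this order. It must therefore become constant, and this yields the polystable limit. Convergence of the connections is proved in §5, and the counterexample occupies §6.

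## 2. Transferring families to blowups.

**Proof of Theorem 1.1:** Cover $X\times\{0\}$ by finitely many small open sets, on each of which there is an exact sequence
$$0\to\mathcal G\to\mathcal O^a\xrightarrow{\ p\ }\mathcal F\to0 .$$
The cokernel of $\mathcal Hom(\mathcal F,\mathcal O^a)\to\mathcal Hom(\mathcal F,\mathcal F)$ is supported in $t=0$. The sets can therefore be chosen so that on each there is a map $j:\mathcal F\to\mathcal O^a$ with $pj=t^N$, for the same $N\ge1$.

Put $Q:=\mathcal F/t^N\mathcal F$, and let $\mathcal K$ be the kernel of $\mathcal O^a\to Q$. If $pv=t^Nf$ then $v-jf\in\mathcal G$. Since $\mathcal F$ is torsion-free, it follows that
$$\mathcal K=j(\mathcal F)\oplus\mathcal G\cong\mathcal F\oplus\mathcal G. \tag{2.1}$$

The sheaf $Q$ is a globally defined coherent $\mathcal O_X$-module, locally free off $Z$. Choose a blowup over $Z$ on which its first non-zero Fitting ideal becomes invertible [BM]. Then $Q':=\pi^*Q/\text{torsion}$ is a vector bundle on $\tilde X$ (cf. [R]). The endomorphism $t$ makes $Q'$ a sheaf on $\tilde X\times\Delta$, where it has the locally free resolution
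$$0\to \mathrm{pr}^*Q'\xrightarrow{\ t\otimes1-1\otimes t\ }\mathrm{pr}^*Q'\to Q'\to0,$$
$\mathrm{pr}$ being the projection to $\tilde X$. Hence the kernel $\mathcal K'$ of the induced surjection $\mathcal O^a\to Q'$ is locally free.

The sheaves $\mathcal K'$ and $\pi^*\mathcal K$ agree where $t\ne0$ and also where $\pi$ is an isomorphism, so they agree off a set of codimension two. By (2.1),
$$\mathcal K'\cong(\pi^*\mathcal F)^{**}\oplus(\pi^*\mathcal G)^{**},$$
and a direct summand of a locally free sheaf is locally free. ∎

For example, let $\mathcal F$ be the sheaf of relations among $z_1,\dots,z_c,t^m$. Blowing up $z_1=\dots=z_c=0$ replaces the ideal they generate by one with two generators, and the sheaf of relations becomes locally free.

Now let $\pi:\tilde X\to X$ be any blowup, fix a Kähler form $\eta$ on $\tilde X$, and set
$$\omega_\epsilon:=(1-\epsilon)\pi^*\omega+\epsilon\eta .$$
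Write $\mu_\epsilon$ for the corresponding slope, so that $\mu_0(M)=\mu(\pi_*M)$ for torsion-free $M$. The following is a uniform version of estimates in [B2, §3] and [Sib, §4].

**Lemma 2.2.** *Let $M$ be a vector bundle on $\tilde X$. For all sufficiently small $\epsilon>0$, every non-zero subsheaf $N\subset M$ with $\mu_0(N)<\mu_0(M)$ satisfies $\mu_\epsilon(N)<\mu_\epsilon(M)$. The bound on $\epsilon$ is uniform when $M$ varies in a compact part of a holomorphic family of vector bundles.*

**Proof:** Fix a hermitian metric on $M$. If $N$ has rank $k$, the map $\det N\to\Lambda^kM$ induces a singular metric on $\det N$. Its Chern current $T$ represents $c_1(N)$ and satisfies $T\le C\eta$, where $C$ depends only on the curvature of $M$.

Put $d_\epsilon(N):=k(\mu_\epsilon(N)-\mu_\epsilon(M))$. The difference $\omega_\epsilon^{n-1}-(1-\epsilon)^{n-1}\pi^*\omega^{n-1}$ is a positive form of size $O(\epsilon)$. Therefore
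$$d_\epsilon(N)\le(1-\epsilon)^{n-1}d_0(N)+C'\epsilon, \tag{2.3}$$
with $C'$ independent of $N$.

If $d_0(N)\ge-1$, the positive current $\pi_*(C\eta-T)$ has bounded mass on $X$. The integral class $\pi_*c_1(N)$ then lies in a finite set, and so does $d_0(N)$. Thus there is $\gamma>0$ such that $d_0(N)<0$ implies $d_0(N)\le-\gamma$. The lemma follows from (2.3), all the constants being uniform in compact families. ∎

## 3. Semistable models.

Let $\mathcal E$ be a family, put $\mu:=\mu(E_t)$, and for a coherent sheaf $M$ on $X$ set $d(M):=\deg M-\mu\operatorname{rank}M$. The determinant of a model is a line bundle on $X\times\Delta$, so $d(\mathcal F/t\mathcal F)=0$ for every model. There is therefore a function $e$ on the set of models, unique up to a constant, such that
$$e(\mathcal G)-e(\mathcal F)=d(\mathcal F/\mathcal G)\quad\text{for }\mathcal G\subset\mathcal F,$$
and it satisfies $e(t\mathcal F)=e(\mathcal F)$.

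*A model is semistable if and only if it minimises $e$.* Indeed, if $\mathcal F$ is semistable then so is $\mathcal F/t^m\mathcal F$, and all its quotients have $d\ge0$. Conversely, a torsion-free quotient of $\mathcal F/t\mathcal F$ with $d<0$ gives a model with smaller $e$.

The inclusion $\mathcal F/(\mathcal F\cap\mathcal G)\subset(\mathcal F\vee\mathcal G)/\mathcal G$ is between sheaves of equal rank, so
$$e(\mathcal F\cap\mathcal G)+e(\mathcal F\vee\mathcal G)\le e(\mathcal F)+e(\mathcal G). \tag{3.1}$$
In particular, the set $\Sigma$ of semistable models is closed under $\cap$ and $\vee$.

These models can be recognised from a single point $x\in X$. Let $\mathcal C$ be the class of sheaves having a finite filtration whose non-zero quotients are torsion-free, stable of slope $\mu$, and locally free at $x$.

**Lemma 3.2.**

(a) *If $M\in\mathcal C$ and $N\subset M$ is saturated with $d(N)=0$, then $N$ and $M/N$ belong to $\mathcal C$.*

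(b) *A morphism $f:M\to M'$ between members of $\mathcal C$ has constant rank near $x$. The saturation of its image has $d=0$, and its fibre at $x$ is the image of $f(x)$.*

**Proof:** Let $M_i$ be the given filtration, with quotients $G_i$. Put $N_i=N\cap M_i$ and $G_i'=N_i/N_{i-1}\subset G_i$. The numbers $d(G_i')$ are non-positive and sum to zero. By stability, each $G_i'$ is either zero or equal to $G_i$ off codimension two.

The torsion-free sheaves $M_i/N_i$ filter $M/N$, with quotients $G_i/G_i'$. Suppose inductively that $M_{i-1}/N_{i-1}$ is locally free at $x$. If $G_i'=0$, the same is true of $M_i/N_i$. Otherwise the two sheaves agree off codimension two, hence agree near $x$ by Hartogs' theorem, and $G_i'=G_i$ near $x$. Thus the $N_i$, and the saturations of the $M_i/N_i$, are filtrations of the kind required in (a).

For (b), semistability shows that the kernel of $f$, its image, and the saturation $I$ of its image all have $d=0$. By (a), the image is locally free at $x$ and $I$ is a subbundle near $x$. These two agree off codimension two, and so they agree near $x$. ∎

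Fix $\mathcal F\in\Sigma$, and choose $x$ outside the set $S$ defined by a Jordan–Hölder filtration of its central fibre. Then $\mathcal F/t^m\mathcal F\in\mathcal C$ for all $m$. By Lemma 3.2(a), $\mathcal G/\mathcal H\in\mathcal C$ whenever $\mathcal H\subset\mathcal G$ are semistable models. Hence $S$ is exactly the set of points where some such quotient is not locally free. It also follows that every semistable model is locally free at $(x,0)$.

Let $R=\mathbb C\{t\}$, and let $V$ be the $r$-dimensional $R[t^{-1}]$-vector space of germs of meromorphic sections of $\mathcal F$ along $\{x\}\times\Delta$. The holomorphic sections of $\mathcal G\in\Sigma$ along this disc form an $R$-lattice $L(\mathcal G)\subset V$, and $(\mathcal G/\mathcal H)(x)=L(\mathcal G)/L(\mathcal H)$ when $\mathcal H\subset\mathcal G$. For any $\mathcal G,\mathcal H\in\Sigma$,
$$L(\mathcal G\cap\mathcal H)=L(\mathcal G)\cap L(\mathcal H),\qquad \mathcal G\subset\mathcal H\iff L(\mathcal G)\subset L(\mathcal H). \tag{3.3}$$
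To see this, rescale so that both models lie between $t^m\mathcal F$ and $\mathcal F$, and apply Lemma 3.2(b) to $\mathcal G/t^m\mathcal F\to\mathcal F/\mathcal H$.

Stability of $E_t$ has not yet been used, so all of this applies equally to $\mathcal E^r:=\mathcal E^{\oplus r}$. A basis $v_1,\dots,v_r$ of $L(\mathcal F)$ identifies $V^r$ with $\operatorname{End}V$, the identity corresponding to $(v_1,\dots,v_r)$. Thus each semistable model of $\mathcal E^r$ determines a lattice in $\operatorname{End}V$.

**Lemma 3.4.** *If $\mathcal E$ is stable, there is a smallest semistable model $\mathcal P$ of $\mathcal E^r$ with $1\in L(\mathcal P)$.*

**Proof:** Consider the semistable models which contain $t^m\mathcal F^r$ and whose lattice contains $1$. They include $\mathcal F^r$, and by (3.3) they are closed under intersection. The one whose quotient by $t^m\mathcal F^r$ has least rank is therefore the smallest; call it $\mathcal P_m$. It suffices to show that the decreasing sequence $\mathcal P_m$ is eventually constant.

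Minimality gives $\mathcal P_m=\mathcal P_{m+1}\vee t^m\mathcal F^r$. It follows that $t\mathcal P_m\subset\mathcal P_{m+1}$, and that if $Q_m:=\mathcal P_m/\mathcal P_{m+1}$, then $t:Q_m\to Q_{m+1}$ is generically surjective. The ranks of the $Q_m$ are therefore eventually constant. Suppose that this constant is positive.

The $Q_m$ are torsion-free with $d=0$. For large $m$ the maps between them are thus injective, and are isomorphisms off codimension two. So they form an increasing sequence of subsheaves of one reflexive sheaf. As $X$ is compact, there is $m$ such that $t:Q_i\to Q_{i+1}$ is an isomorphism for all $i\ge m$.

Now proceed as at the end of Langton's argument. The $t$-adic filtration of $\mathcal P_m/\mathcal P_{m+j}$ has quotients $Q_m,\dots,Q_{m+j-1}$, and these are identified by $t$. Hence this sheaf is flat over $\mathbb C[t]/t^j$.

Let $D\to\Delta$ be the germ at $Q_m$ of the relative Douady space of quotients of $\mathcal P_m$ [P]. The universal quotient is locally free along $\{x\}\times D$. Let $D'\subset D$ be the analytic subspace on which the image of the section $1\in L(\mathcal P_m)$ vanishes. Since $1\in L(\mathcal P_{m+j})$, the flat quotients above give sections of $D'\to\Delta$ over $\mathbb C[t]/t^j$ for every $j$. Thus $t$ is not nilpotent on $D'$, and $D'$ has points with $t\ne0$ arbitrarily close to its base point.

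Rank and degree are locally constant in flat families. Such a point therefore gives a quotient $E_t^r\to Q$ of positive rank and slope $\mu$, which at $x$ annihilates $(v_1(t),\dots,v_r(t))$. The subsheaf $Q^*\subset(E_t^*)^r$ has slope at least $-\mu$, hence exactly $-\mu$. It contains a stable reflexive subsheaf of that slope, which must project isomorphically to some factor $E_t^*$. So there is a non-zero map $Q\to E_t$.

Since $E_t$ is simple, the composite $E_t^r\to E_t$ is given by constants $c_1,\dots,c_r$, not all zero. Then $\sum c_iv_i(t)=0$, contradicting the independence of the $v_i(t)$. ∎

Define
$$\mathfrak A:=\{a\in\operatorname{End}V\mid aL(\mathcal G)\subset L(\mathcal G)\text{ for all }\mathcal G\in\Sigma\}.$$

**Proposition 3.5.** *Let $\mathcal E$ be stable.*

(a) *There is an integer $b$ such that every $\mathcal G\in\Sigma$ with $\mathcal G\subset\mathcal F$ and $\mathcal G\not\subset t\mathcal F$ contains $t^b\mathcal F$.*

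(b) *The map $\mathcal G\mapsto L(\mathcal G)$ is a bijection from $\Sigma$ to the set of $\mathfrak A$-invariant lattices in $V$.*

**Proof:** For $w=\sum c_iv_i\in V$ define $\mathrm{ev}_w:\mathcal E^r[t^{-1}]\to\mathcal E[t^{-1}]$ by $(f_i)\mapsto\sum c_if_i$. Along $\{x\}\times\Delta$ this is the map $a\mapsto aw$.

Let $\mathcal G\in\Sigma$, and let $w_1,\dots,w_r$ be a basis of $L(\mathcal G)$. The inverse image of $\mathcal G^r$ under the automorphism $(\mathrm{ev}_{w_1},\dots,\mathrm{ev}_{w_r})$ is a semistable model with lattice $\operatorname{End}_RL(\mathcal G)$. By Lemma 3.4 it contains $\mathcal P$. Hence
$$1\in L(\mathcal P)\subset\mathfrak A. \tag{3.6}$$

Choose $b$ with $t^b\mathcal F^r\subset\mathcal P$, so that $t^b\operatorname{End}_RL(\mathcal F)\subset\mathfrak A$. If $\mathcal G$ is as in (a), its lattice contains a primitive vector of $L(\mathcal F)$, and therefore contains $t^bL(\mathcal F)$. Now (a) follows from (3.3).

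Injectivity in (b) also follows from (3.3). For surjectivity, let $L$ be an invariant lattice, rescaled to lie in $L(\mathcal F)$, and let $w_1,\dots,w_r$ be a basis of $L$. Choose $m$ with $t^mL(\mathcal F)\subset L$, and apply Lemma 3.2(b) to
$$\sum_i\mathrm{ev}_{w_i}:(\mathcal P/t^m\mathcal P)^r\to\mathcal F/t^m\mathcal F .$$
The saturation of the image is $t$-invariant and has $d=0$, so it defines a semistable model. The lattice of this model is $\sum L(\mathcal P)w_i+t^mL(\mathcal F)$, which equals $L$ by (3.6). ∎

## 4. Perturbation of the metric.

Let $\mathcal E$ be a stable family, and let $\pi:\tilde X\to X$ be a blowup over an analytic set $Z\supset S$ of codimension at least two. For a model $\mathcal G$ write $\mathcal G':=(\pi^*\mathcal G)^{**}$.

Models upstairs and downstairs are determined by their restrictions to the complements of $\pi^{-1}(Z)\times\{0\}$ and $Z\times\{0\}$ respectively, since these sets have codimension at least two. Thus $\mathcal G\mapsto\mathcal G'$ is an inclusion-preserving bijection between the models of $\mathcal E$ and those of $\pi^*\mathcal E$, with inverse $\mathcal G'\mapsto(\pi_*\mathcal G')^{**}$. The $\pi^*\omega$-degree of $\mathcal G'/\mathcal H'$ is the $\omega$-degree of $\mathcal G/\mathcal H$.

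**Proposition 4.1.** *Suppose that $\mathcal F\in\Sigma$ and that $\mathcal F'$ is locally free. For all sufficiently small $\epsilon>0$:*

(a) *The family $\pi^*\mathcal E$ is $\omega_\epsilon$-stable.*

(b) *If $\mathcal G'$ is an $\omega_\epsilon$-semistable model, then $\mathcal G\in\Sigma$.*

(c) *The singular set of $\pi^*\mathcal E$ with respect to $\omega_\epsilon$ lies in $\pi^{-1}(Z)$.*

**Proof:** Part (a) is Lemma 2.2 applied to the fibres of $\mathcal F'$ over a small closed disc.

For (b), take $b$ from Proposition 3.5, and take $\epsilon$ so small that Lemma 2.2 applies to the vector bundle $M=\mathcal F'/t^{b+1}\mathcal F'$. Let $e_\epsilon$ and $d_\epsilon$ be the functions of §3 for $\omega_\epsilon$. Rescale $\mathcal G$ so that $\mathcal G\subset\mathcal F$ and $\mathcal G\not\subset t\mathcal F$, and put $\mathcal H:=\mathcal G\vee t^{b+1}\mathcal F$.

Since $\mathcal G'$ minimises $e_\epsilon$, (3.1) gives $e_\epsilon(\mathcal H')\le e_\epsilon(t^{b+1}\mathcal F')$. In other words, $N:=\mathcal H'/t^{b+1}\mathcal F'\subset M$ has $d_\epsilon(N)\ge0$. By Lemma 2.2, $d_0(N)\ge0$. So $e(\mathcal H)\le e(\mathcal F)$ and $\mathcal H\in\Sigma$.

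Proposition 3.5(a) now gives $t^b\mathcal F\subset\mathcal H$. At a general point of $X\times\{0\}$ this reads $t^b\mathcal F\subset\mathcal G+t^{b+1}\mathcal F$. By Nakayama's lemma $t^b\mathcal F\subset\mathcal G$ there, and hence everywhere by reflexivity. Thus $\mathcal G=\mathcal H\in\Sigma$.

Finally, (b) shows that off $\pi^{-1}(Z)$ every quotient of nested $\omega_\epsilon$-semistable models is a quotient of nested members of $\Sigma$. It is locally free there, which proves (c). ∎

**Proof of Statements 1, 2 and 4 of Theorem 1.2:** Starting from $(X,\omega)$, construct a tower $(X_k,\omega^{(k)})$ of blowups over $S$ as follows. Let $\Sigma_k$ be the set of semistable models at stage $k$. Choose a member $\mathcal G$ of $\Sigma_k$ and a Jordan–Hölder filtration of its central fibre. This gives a chain in $\Sigma_k$
$$t\mathcal G=\mathcal G_0\subset\mathcal G_1\subset\dots\subset\mathcal G_\ell=\mathcal G \tag{4.2}$$
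with stable quotients.

By Theorem 1.1, blow up over the singular set so that $\mathcal G'$ is locally free. Blow up further, using Fitting ideals as in §2, so that the saturated subsheaves $\mathcal G_i'/t\mathcal G'$ are subbundles of $\mathcal G'/t\mathcal G'$. This defines $X_{k+1}$. Choose $\eta$ equal to the pull-back of $\omega^{(k)}$ outside the inverse image of $U$. Put $\omega^{(k+1)}:=\omega_\epsilon$, where $\epsilon$ is so small that Proposition 4.1 holds and, by Lemma 2.2, each of the bundles $\mathcal G_i'/\mathcal G_{i-1}'$ is stable.

Identifying the models at all stages, Proposition 4.1 gives
$$\Sigma_0\supset\Sigma_1\supset\Sigma_2\supset\cdots .$$
These sets are non-empty by Toma's theorem. By Proposition 4.1(c), a single point $x\in X\setminus S$, and hence a single space $V$, can be used at every stage. The corresponding algebras form an increasing sequence $\mathfrak A_0\subset\mathfrak A_1\subset\cdots$ in $\operatorname{End}V$.

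Fix $\mathcal F\in\Sigma_0$ and its constant $b$. Each $\mathfrak A_k$ preserves the lattice of some member of $\Sigma_0$, so Proposition 3.5(a) gives
$$\mathfrak A_k\subset t^{-b}\operatorname{End}_RL(\mathcal F).$$
The right-hand side is a noetherian $R$-module. Hence $\mathfrak A_k=\mathfrak A_{k+1}$ for some $k$, and by Proposition 3.5(b), $\Sigma_k=\Sigma_{k+1}$.

Set $(\tilde X,\tilde\omega):=(X_{k+1},\omega^{(k+1)})$. Statement 1 holds by construction. Every member of the chain (4.2) chosen at stage $k$ remains semistable on $\tilde X$. Therefore the stable vector bundles $G_i:=\mathcal G_i'/\mathcal G_{i-1}'$ all have the same slope, and $\tilde E:=\bigoplus G_i$ is polystable.

Choose local frames of $\mathcal G'$ adapted to the filtration at $t=0$. The blocks $g_{ij}$ of the transition matrices are divisible by $t$ for $i>j$. Put $t=s^\ell$ and replace $g_{ij}$ by $s^{j-i}g_{ij}$. The new cocycle is holomorphic, is equivalent to the old one for $s\neq0$, and is block diagonal at $s=0$. It defines the bundle required in Statement 2.

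Regarded on $X$, the chain (4.2) lies in $\Sigma_0$, and $(\pi_*\tilde E)^{**}=\bigoplus(\mathcal G_i/\mathcal G_{i-1})^{**}$. This sheaf is semistable, with the same Jordan–Hölder factors as $\mathcal G/t\mathcal G$. Assume, after rescaling, that $\mathcal G\subset\mathcal F$. Filtering $\mathcal F/t\mathcal G$ first through $\mathcal G$ and then through $t\mathcal F$, and using $\mathcal F/\mathcal G\cong t\mathcal F/t\mathcal G$, shows that these are the factors of $F$. If $F$ is stable then $\ell=1$. This proves Statement 4.

For finitely many families, perform each step for all of them at once, and choose $k$ for which all the algebras have become constant. ∎

**Proof of Theorem 1.4:** Construct a tower in the same way. At stage $k$ choose a Harder–Narasimhan–Seshadri filtration of the pull-back of $E$, and blow up so that its transform consists of subbundles. Let $M$ run through the quotients of the transformed Harder–Narasimhan filtration. Choose $\epsilon$ so small that the stable quotients remain stable and Lemma 2.2 applies to each $M$.

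By (2.3), the Harder–Narasimhan slopes of $M$ with respect to $\omega_\epsilon$ tend to $\mu_0(M)$. So it can also be arranged that the new Harder–Narasimhan filtration refines the transform of the old one. Its length is at most $r$. From some stage on, therefore, the $M$ are pull-backs of fixed bundles and remain semistable. Let $\Sigma_k(M)$ then be the set of saturated subsheaves of $M$ with $d=0$ at stage $k$, where $d$ is defined using the slope of $M$. By Lemma 2.2, $\Sigma_{k+1}(M)\subset\Sigma_k(M)$.

Choose $x\in X$ outside the images of the countably many centres and singular sets involved, so that Lemma 3.2 applies at each stage. Let $\mathfrak A_k\subset\operatorname{End}M(x)$ be the algebra preserving the fibres of all members of $\Sigma_k(M)$. Let $P$ be the smallest saturated subsheaf of $\operatorname{Hom}(M(x),M)$ with $d=0$ whose fibre contains $1$.

For $N\in\Sigma_k(M)$, the maps taking $N(x)$ into $N$ form one such subsheaf, so $P(x)\subset\mathfrak A_k$. As in Proposition 3.5(b), evaluating $P$ on a basis shows that every $\mathfrak A_k$-invariant subspace is the fibre of a unique member of $\Sigma_k(M)$. The algebras increase with $k$ and have bounded dimension. Hence for some $k$, $\Sigma_k(M)=\Sigma_{k+1}(M)$ for every $M$. The filtration chosen at that stage is then a Harder–Narasimhan–Seshadri filtration by subbundles on $X_{k+1}$.

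The last assertion follows from the theorem of Sibley–Wentworth [SW] that the bubbling set of the flow equals the singular set of the graded sheaf of this filtration. ∎

## 5. Convergence of connections.

Statement 3 of Theorem 1.2 is a consequence of the fact that Hermitian-Einstein connections vary continuously at a polystable *vector bundle*. This is familiar in the local theory of moduli spaces (compare [BSc]), but a proof is included. Fix a hermitian bundle of rank $r$ on a compact connected Kähler manifold $Y$, and fix $p>\dim_{\mathbb R}Y$. All connections are unitary and integrable.

**Lemma 5.1.** *Suppose that $A_i\to A$ and $B_i\to B$ in $L^p_1$, and that $A_i$ and $B_i$ define isomorphic holomorphic bundles. If $A$ and $B$ are smooth and Hermitian-Einstein, they are gauge equivalent.*

**Proof:** Let $g_i$ be the isomorphisms. Normalise each $\Lambda^kg_i$ to have supremum norm $1$. By ellipticity, a subsequence converges uniformly to a non-zero map $\gamma_k$ which is holomorphic with respect to $A$ and $B$. The two Einstein constants are equal, so the Bochner formula shows that $\gamma_k$ is parallel.

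At a point $y$, write $g_i(y)=u_iD_iv_i$, with $u_i,v_i$ unitary and $D_i$ diagonal with entries $\sigma_1\ge\dots\ge\sigma_r>0$. Pass to a subsequence along which $u_i$, $v_i$ and the ratios $\sigma_{j+1}/\sigma_j$ converge. In the limiting unitary frames, $\gamma_k(y)$ is a non-zero multiple of $\lim\Lambda^kD_i/(\sigma_1\cdots\sigma_k)$. Divide the indices into blocks, with a break wherever the ratio tends to zero.

Let $a,b\in U(r)$ be the holonomies of $A,B$ around any loop at $y$, so that $\gamma_k\Lambda^ka=\Lambda^kb\,\gamma_k$. If $k$ ends a block, $\gamma_k(y)$ is a multiple of the projection onto $e_1\wedge\dots\wedge e_k$. Hence $a$ and $b$ preserve the span of $e_1,\dots,e_k$ and have the same determinant on it. Being unitary, they are block diagonal.

If $k=0$ or $k$ ends a block, then $\gamma_{k+1}(y)$ acts on $e_1\wedge\dots\wedge e_k\wedge(\text{next block})$ by an invertible diagonal matrix. That matrix intertwines $a$ and $b$ on the next block. Thus the holonomies are conjugate by a matrix independent of the loop. This gives a parallel isomorphism, whose unitary part is a gauge equivalence. ∎

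**Proof of Statement 3 of Theorem 1.2:** Identify the fibres of the bundle in Statement 2 smoothly with $\tilde E$, equipped with a Hermitian-Einstein metric. Their Chern connections $B_s$ converge in $C^\infty$ to the Hermitian-Einstein connection $A_0$ on $\tilde E$.

For $s\ne0$ the fibre is stable. Donaldson's heat flow ([D], [Sim]) then gives a path of gauge classes from $[B_s]$ converging to the Hermitian-Einstein class $[A_s]$. Along it the holomorphic bundle is unchanged and $\sup|i\Lambda F-\lambda|$ does not increase, where $F$ now denotes curvature and $\lambda$ is the Einstein constant.

By the slice theorem, for small $\delta$ the connections $A_0+a$ with $d_{A_0}^*a=0$ and $\|a\|_{L^p_1}<\delta$ project onto an open neighbourhood $N_\delta$ of $[A_0]$. Points of its frontier have representatives in the slice with $\|a\|_{L^p_1}=\delta$.

Suppose that $[A_{s_i}]\notin N_\delta$ for a sequence $s_i\to0$. The paths then meet the frontier at points $[A_0+a_i]$, and
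$$d_{A_0}^*a_i=0,\qquad(d_{A_0}a_i+a_i\wedge a_i)^{0,2}=0,\qquad\sup|\Lambda(d_{A_0}a_i+a_i\wedge a_i)|\to0. \tag{5.2}$$
A subsequence of the $a_i$ converges uniformly. The linear part of (5.2) has injective symbol, so this subsequence converges in $L^p_1$. The limit is a smooth Hermitian-Einstein connection whose class lies on the frontier of $N_\delta$. But by Lemma 5.1 that class is $[A_0]$, a contradiction.

Thus in Coulomb gauge $A_s\to A_0$ in $L^p_1$. Elliptic regularity for the Hermitian-Einstein equation in this gauge gives convergence in $C^\infty$. ∎

**Proof of Corollary 1.3:** The associated bundles $E_t$ are polystable. Let $\mathfrak B$ be the $R[t^{-1}]$-algebra of germs of meromorphic endomorphisms of the family. By the direct image and base change theorems it is finite-dimensional, and it specialises to $\operatorname{End}E_t$ for small $t\neq0$. Its trace form is therefore non-degenerate, so it is semisimple. After a base change $t=s^m$ it becomes a product of matrix algebras. The diagonal matrix units then split the family into stable families.

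If $q$ is the projection of $E_t$ onto a summand, then $q$ is parallel. So $\xi\mapsto\operatorname{tr}(q\xi)$ is a parallel linear form on the adjoint bundle, and it vanishes because the stabiliser is finite. Hence each summand has $c_1=0$ in real cohomology.

Apply Theorem 1.2 to all the summands at once. The bundles $\pi^*E_t$ then have Hermitian-Einstein connections with Einstein constant $0$, and these converge smoothly.

Since $G$ is reductive, it is the stabiliser of a vector in some representation of $GL(r,\mathbb C)$. The $G$-structure is thus defined by a holomorphic section of an associated bundle, and this section is parallel by the Bochner formula. So the holonomy is a relatively compact subgroup of $G$, and the connection reduces to $K$. The norms of the curvature and its derivatives are given by the trace form, and are unaffected by the reduction. ∎

## 6. Sequences in higher dimensions.

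Let $n\ge3$, let $z_0,\dots,z_n$ be coordinates on $\mathbb P_n$, and let $H=\{z_0=0\}$. On $H$ put
$$q_\delta:=z_1z_2-\delta z_3^2,\qquad \sigma_{\delta,\lambda}:=\big(q_\delta z_j+\lambda z_j^3\big)_{j=1,\dots,n}.$$
The quadric $Q_\delta:=\{q_\delta=0\}\subset H$ is irreducible for $\delta\neq0$, whereas $Q_0$ is a union $L_1\cup L_2$ of two linear spaces.

For $0<\lambda<\delta<1/4$ the components of $\sigma_{\delta,\lambda}$ have no common zero. Indeed, at such a point all the non-zero $z_j$ would have the same square. After scaling, $z_j\in\{0,\pm1\}$ and $q_\delta=-\lambda$, which is impossible. Hence
$$E_{\delta,\lambda}:=\ker\big(\sigma_{\delta,\lambda}:\mathcal O^n\to\mathcal O_H(3)\big)$$
is a vector bundle of rank $n$ and degree $-1$. These bundles form a connected family.

They are stable. A reflexive destabilising subsheaf would have degree at least $0$, and so would be a constant subbundle of $\mathcal O^n$. This would give a linear relation among $n$ forms without common zero on $\mathbb P_{n-1}$. For the same reason
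$$G:=\ker\big((z_1,\dots,z_n):\mathcal O^n\to\mathcal O_H(1)\big)$$
is stable. As $\lambda\to0$, the bundles $E_{\delta,\lambda}$ converge to $G$ away from $Q_\delta$.

**Proof of Theorem 1.5:** Take $E_i:=E_{\delta_i,\lambda_i}$ with $\delta_i=1/i$, $\lambda_i=2^{-i}$ and $i\ge5$. Suppose that, along a subsequence, $(X_i,\pi_i,\pi_i^*E_i)$ converges to $(\tilde X,\pi,\tilde E)$ with $(\pi_*\tilde E)^{**}$ semistable.

*Step 1: the inclusions converge.* Scale the maps $\phi_i:\pi_i^*E_i\to\mathcal O^n$ to have $L^2$ norm $1$. By ellipticity a subsequence converges smoothly to a non-zero holomorphic map $\phi:\tilde E\to\mathcal O^n$. Since $\sigma_{\delta_i,\lambda_i}\phi_i=0$ over $H$, the limit defines a non-zero map $(\pi_*\tilde E)^{**}\to G$. The source is semistable, the target is stable, and their ranks and slopes agree. Hence $\det\phi\not\equiv0$.

*Step 2: the data lie in an algebraic family.* Choose a very ample line bundle $L$ on $\tilde X$ such that $\tilde E\otimes L$ is globally generated, and neither $L$ nor $\tilde E\otimes L$ has higher cohomology. Since $H^2(\tilde X,\mathcal O)=0$, the bundle $L$ deforms to $X_i$ for large $i$. Bases of sections of both bundles deform with it.

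This gives smoothly convergent embeddings of the $X_i$ in a product $\mathbb P_N\times\mathbb P_n\times\mathrm{Gr}$, under which $\pi_i^*E_i$ is the restriction of a fixed algebraic bundle $\mathcal V$. The $\phi_i$ lift these to embeddings in the total space $W$ of $\mathcal Hom(\mathcal V,\mathcal O^n)$. In a projective closure of $W$, the $X_i$ have the same Hilbert polynomial as $\tilde X$, by Riemann–Roch. Any limit of them in the Hilbert scheme contains $\tilde X$, and so equals it.

Let $T$ be the Zariski closure of the points $([X_i],\delta_i,\lambda_i)$ in $\mathrm{Hilb}\times\mathbb C^2$, and let $\tau_\infty=([\tilde X],0,0)$. Each $\tau\in T$ near $\tau_\infty$ determines the following data:

- numbers $\delta$ and $\lambda$;
- a smooth projective modification $\pi_\tau:Y_\tau\to\mathbb P_n$;
- a bundle $V_\tau$ on $Y_\tau$ with first Chern class $-\pi_\tau^*[H]$;
- a generically invertible map $\phi_\tau:V_\tau\to\mathcal O^n$.

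The divisors $\pi_\tau^*H$ form a flat family, so the vanishing of $\det\phi_\tau$ and of $\sigma_{\delta,\lambda}\phi_\tau$ on $\pi_\tau^*H$ is a Zariski closed condition. It holds along the sequence, and hence for all such $\tau$. Comparing Chern classes, the divisor of $\det\phi_\tau$ is exactly $\pi_\tau^*H$.

*There are points of $T$ arbitrarily near $\tau_\infty$ with $\lambda=0$ and $\delta\ne0$.* For otherwise the Nullstellensatz would give $|\delta|^m\le C|\lambda|$ near $\tau_\infty$, contrary to the choice of the sequence. Let $\tau$ be such a point.

*Step 3: $\pi_\tau$ is not an isomorphism near a general point $p\in Q_\delta$.* The set $\lambda\ne0$ is dense in $T$. So there is a holomorphic disc $\tau(u)$ in $T$ with $\tau(0)=\tau$ and $\lambda(u)\neq0$ for $u\ne0$.

If $\pi_\tau$ were an isomorphism near $p$, then $\phi_{\tau(u)}$ could be written as a matrix holomorphic in $(z,u)$ near $(p,0)$, with determinant vanishing simply on $H$. On $H$ this matrix has corank one. Its left kernel is thus a holomorphic map $\kappa(z,u)$ to $\mathbb P_{n-1}$, equal to $[\sigma_{\delta(u),\lambda(u)}(z)]$ wherever the latter is defined.

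Setting $u=0$ gives $\kappa(p,0)=[p_1:\dots:p_n]$. Approaching $(p,0)$ through points of $Q_{\delta(u)}$ with $u\neq0$ gives $\kappa(p,0)=[p_1^3:\dots:p_n^3]$. These agree for only finitely many $p$, whereas $\dim Q_\delta\ge1$.

*Step 4: a topological contradiction.* The group $H^2(\tilde X,\mathbb Q)$ is spanned by $\pi^*[H]$ and the classes of the prime exceptional divisors $D$. Each $\pi(D)$ is irreducible of dimension at most $n-2$. So there are small balls $B_1,B_2\subset\mathbb P_n$, centred at general points of $L_1,L_2$, such that no $\pi(D)$ meets both. Each generator therefore vanishes on $\pi^{-1}(B_1)$ or on $\pi^{-1}(B_2)$.

Identify $Y_\tau$ smoothly with $\tilde X$ so that $\pi_\tau\to\pi$ uniformly as $\tau\to\tau_\infty$, and let $B_j'\subset B_j$ be the concentric balls of half the radius. For $\tau$ close enough to $\tau_\infty$, both $B_j'$ meet $Q_\delta$, and $\pi_\tau^{-1}(B_j')\subset\pi^{-1}(B_j)$. Thus each generator vanishes on the fibres of $\pi_\tau$ over a non-empty open subset of $Q_\delta$.

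The sheaf $R^2\pi_{\tau*}\mathbb Q$ is locally constant on a dense Zariski open subset of $Q_\delta$. This subset is connected, because $Q_\delta$ is irreducible. Hence every generator, and in particular an ample class of $Y_\tau$, vanishes on the general fibre over $Q_\delta$. That fibre must be finite, and by Zariski's main theorem $\pi_\tau$ is an isomorphism there. This contradicts Step 3. ∎

**Remark:** Along each curve $\lambda=\delta^m$, $m\ge2$, Theorem 1.2 resolves these same bundles by a fixed blowup. The obstruction appears only when $\lambda$ tends to zero faster than every power of $\delta$. It has no counterpart on surfaces, where a component of the bubbling set is a point and cannot break into two.
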